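\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hol}{\mathbf{hol}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Codazzi tensors and flat space-times with particles]{On Codazzi tensors and flat space-times with particles: a short proof}
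\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante and Seppi showed that flat maximal globally hyperbolic space-times with particles of angles in $(0,2\pi)$ and a uniformly convex Cauchy surface are classified by the tangent bundle of the Teichm\"uller space of a punctured surface. They also identified the translation part of the holonomy with the derivative of the holonomy of hyperbolic cone metrics. We give a short proof of these results, treating closed and singular surfaces together.

We use neither the decomposition of a Codazzi tensor into harmonic and trivial parts nor the smooth dependence of uniformization on parameters. Both are replaced by the maximum principle, applied to explicit metrics which are hyperbolic up to a quadratic error. The Lorentzian part rests on two linear interpolations, one between immersions and one between concave time functions.
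\end{abstract}

\maketitle

\section{Introduction}

Mess \cite{Mess} discovered that, for a closed surface $S$ of genus at least $2$, the future-complete maximal globally hyperbolic flat (MGHF) structures on $S\times\R$ are classified by their holonomy. Its linear part is a point of Teichm\"uller space, and its translation part is a tangent vector at that point. Bonsante and Seppi \cite{BS} explained how to read these parameters on a convex Cauchy surface, and in this way extended the classification to space-times with particles. Their theorem has since been used in the study of constant mean curvature foliations \cite{CT}, and it has an analogue for extreme BTZ lines \cite{Br2}. Our aim is to give a simpler proof of it, in the same generality.

Fix a closed connected oriented surface $S$, a finite set $\pp=\{p_1,\dots,p_k\}\subset S$, possibly empty, and angles $\theta_i=2\pi(1+\beta_i)\in(0,2\pi)$ with $\chi(S)+\sum\beta_i<0$. Put $S^*=S\setminus\pp$. Cone points and particles will always have these angles.

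A space-like surface has embedding data $(I,s)$, namely its induced metric and its shape operator for the future normal. When $s$ is positive we replace them, following \cite{BS}, by
\[
h=I(s\,\cdot,s\,\cdot),\qquad b=s^{-1}.
\]
A \emph{Codazzi tensor} of a hyperbolic metric is a smooth self-adjoint operator $b$ with $d^\nabla b=0$. It defines a class $\delta b\in H^1_\rho(\pi_1,\R^{2,1})$, where $\rho$ is the holonomy of the metric. The starting point is the following elementary statement \cite[Theorem A]{BS}.

\begin{thmx}\label{thm:A}
Let $\Sigma$ be a Cauchy surface, compact or not, with positive shape operator in a flat space-time $M$. Then $h$ is hyperbolic and $b$ is a Codazzi tensor for $h$. The holonomy of $M$ has the holonomy of $h$ as linear part and $\delta b$ as translation part.
\end{thmx}

Now let $h$ be a hyperbolic cone metric on $S$, with complex structure $X$, and let $\cC_\infty(S,h)$ be the space of bounded Codazzi tensors on $S^*$. The traceless part of such a tensor is a Beltrami differential, and so gives a vector $\Psi(b)\in T_{[X]}\cT(S,\pp)$. Let $\cJ$ be the complex structure of $\cT(S,\pp)$, and let $\Lambda:\R^{2,1}\to\so(2,1)$ be the isomorphism given by the cross product. Finally, let $\Hol$ send a point of $\cT(S,\pp)$ to the conjugacy class of the holonomy of its hyperbolic cone metric. The central result is \cite[Theorems B and F]{BS}.

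\begin{thmx}\label{thm:B}
The map $\Hol$ is differentiable, and for every hyperbolic cone metric $h$ there is a commutative square
\[
\begin{CD}
\cC_\infty(S,h) @>\Lambda\circ\delta>> H^1_{\mathrm{Ad}\rho}(\pi_1(S^*),\so(2,1))\\
@V\Psi VV @AA d\Hol A\\
T_{[X]}\cT(S,\pp) @>>\cJ> T_{[X]}\cT(S,\pp).
\end{CD}
\]
\end{thmx}

The original proof splits $b$ into a harmonic and a trivial part. For closed surfaces this splitting is due to Oliker and Simon \cite{OS}; with cone points it requires an $L^2$ theory of Codazzi tensors. The proof then differentiates the uniformizing factor, using a theorem of Schumacher and Trapani \cite{ST}, a quasiconformal isotopy, and an analysis of the derivative at the punctures.

We avoid these steps by using the metric
\[
h_b=h\big((\Id+Jb)\,\cdot,(\Id+Jb)\,\cdot\big),\qquad\text{of curvature}\quad-\frac1{1+\det b},
\]
where $J$ is the rotation by $\pi/2$. Its conformal class moves in the direction $\cJ\Psi(b)$, and its curvature is $-1$ up to a quadratic error. By the maximum principle, applied as in Ahlfors' form of the Schwarz lemma \cite{Ahl}, uniformization changes it only by a quadratic error. So there is no conformal factor to differentiate.

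Metrics of this shape and their curvature are well known. They occur in the formulae of Krasnov and Schlenker for Anti-de Sitter space-times \cite{KS}, and in the landslides of Bonsante, Mondello and Schlenker \cite{BMS}; see \cite{CS} for cone surfaces. Their infinitesimal counterpart is the field $J\grad u$ associated with a support function $u$. It is used in \cite{BS} for traceless $b$, and by Diaf \cite{Diaf} on $\Hyp^2$.

\subsection*{The classification with particles}
Call a space-like surface \emph{uniformly convex} if its principal curvatures lie in a compact subset of $(0,\infty)$. Let $\mathbb D$ be the set of embedding data of uniformly convex Cauchy surfaces in flat space-times $S\times\R$ with particles along $\pp\times\R$. Let $\mathbb E$ be the set of pairs $(h,b)$, where $h$ is a hyperbolic cone metric and $b\in\cC_\infty(S,h)$ is uniformly positive. The next statement is \cite[Theorem D]{BS}.

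\begin{thmx}\label{thm:C}
The change of variables $(I,s)\mapsto(h,b)$ maps $\mathbb D$ bijectively onto $\mathbb E$. Uniformly convex surfaces are orthogonal to the particles.
\end{thmx}

Let $\cS_+$ be the set of MGHF structures with particles on $S\times\R$ which contain a uniformly convex Cauchy surface, up to isotopies preserving each particle. The classification \cite[Corollaries C and G]{BS} reads as follows.

\begin{thmx}\label{thm:D}
Two elements $(h,b)$ and $(h',b')$ of $\mathbb E$ come from the same point of $\cS_+$ exactly when $h$ is isotopic to $h'$ and $\Psi(b)=\Psi(b')$. The resulting map $\cS_+\to T\cT(S,\pp)$ is a bijection.
\end{thmx}

A single construction, a linear family of immersions, produces the space-time in Theorem \ref{thm:C} and joins two surfaces having the same parameters. Near the particles we keep from \cite{BS} the idea of combining radial monotonicity with a covering argument. To compare two surfaces in one space-time, \cite{BS} uses a comparison theorem of Belraouti \cite{Bel}, a rescaled limit of Lipschitz maps, and an area argument. We take instead convex combinations of the two distance functions, and follow the flow which keeps the Gauss map fixed, in the spirit of the Ehresmann--Thurston principle.

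No result of \cite{BS} is assumed. Besides textbook analysis, we use the four standard facts on which the statements themselves depend. They are recalled below as (F1)--(F4). We do not reprove the side results of \cite{BS}: the $L^2$ splitting, the H\"older regularity of $I$, and the applications to symplectic forms.

\subsection*{Outline of the paper}
In Section \ref{sec:cod} we integrate Codazzi tensors, prove Theorem \ref{thm:A}, and look at cone points. Section \ref{sec:teich} contains the proof of Theorem \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:lor}.

\section{Codazzi tensors and their primitives}\label{sec:cod}

\subsection{The cocycle of a Codazzi tensor}
We view $\Hyp^2$ as the future unit hyperboloid of $\R^{2,1}$, with signature $(+,+,-)$. Let $(\Sigma,h)$ be any oriented hyperbolic surface, with developing map $G:\tilde\Sigma\to\Hyp^2$ and holonomy $\rho$. We identify $T_x\tilde\Sigma$ with $G(x)^\perp$ through $dG$. Vector fields then become $\R^{2,1}$-valued functions, and
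\begin{equation}\label{eq:gauss}
dY(Z)=\nabla_ZY+h(Z,Y)\,G.
\end{equation}
An operator $b$ on $T\Sigma$ becomes an $\R^{2,1}$-valued $1$-form on $\tilde\Sigma$, with
\[
db(Y,Z)=d^\nabla b(Y,Z)+\big(h(Y,bZ)-h(Z,bY)\big)G.
\]
So $b$ is a Codazzi tensor if and only if $b=d\sigma$ for some $\sigma:\tilde\Sigma\to\R^{2,1}$. This observation comes from \cite[\S2.3]{BS}; see also \cite{FS}. Since $d\sigma$ is $\rho$-equivariant,
\begin{equation}\label{eq:cocycle}
\sigma(\alpha x)=\rho(\alpha)\sigma(x)+c_\alpha\qquad(\alpha\in\pi_1(\Sigma))
\end{equation}
for a cocycle $c$. Adding constants to $\sigma$ changes $c$ by arbitrary coboundaries. We set $\delta b=[c]$.

For a function $u$, formula \eqref{eq:gauss} gives
\begin{equation}\label{eq:H}
d(\grad u-uG)=H(u),\qquad\text{where } H(u)=\Hess u-u\,\Id.
\end{equation}
Conversely, if $d\sigma=b$, then $u=\langle\sigma,G\rangle$ satisfies $du=\langle\sigma,dG\rangle$. Hence $\sigma=\grad u-uG$ and $b=H(u)$. Moreover $u-u\circ\alpha^{-1}=\langle c_\alpha,G\rangle$, so $\delta$ is the connecting homomorphism of \cite{BS}. In particular
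\begin{equation}\label{eq:ker}
\delta b=0\iff b=H(u)\text{ for a function $u$ on $\Sigma$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\sigma$ be the restriction to $\tilde\Sigma$ of the developing map of $M$, and let $G:\tilde\Sigma\to\Hyp^2$ be its future unit normal. Then $dG=d\sigma\circ s$. So $G$ is a developing map for $h$, and it is equivariant under the linear holonomy of $M$. Also $d\sigma=dG\circ b$. So $b$ is a Codazzi tensor with primitive $\sigma$, and the cocycle in \eqref{eq:cocycle} is the translation part of the holonomy.
\end{proof}

When there are particles, the same proof applies to the regular parts of $\Sigma$ and $M$.

\subsection{Behavior at a cone point}
Let $U$ be a small closed disc centered at a hyperbolic or Euclidean cone point $p$ of angle $\theta\in(0,2\pi)$. The universal cover of $U\setminus\{p\}$ is $\tilde U=(0,r_0]\times\R$, with polar coordinates $(r,\vartheta)$ and deck transformation $\gamma(r,\vartheta)=(r,\vartheta+\theta)$. Put
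\[
e=(0,0,1),\qquad n=(\cos\vartheta,\sin\vartheta,0),\qquad \R^2=e^\perp,
\]
and let $R$ be the rotation of angle $\theta$ about $\R e$. We normalize the developing map to be $G=(\sinh r)\,n+(\cosh r)\,e$ in the hyperbolic case, and $rn$ in the Euclidean case. A map or form $F$ on $\tilde U$ with values in $\R^{2,1}$ is \emph{equivariant} if $\gamma^*F=RF$. Estimates refer to the Euclidean norm of $\R^3$, which $R$ preserves.

\begin{lemma}\label{lem:limit}
Let $F:\tilde U\to\R^{2,1}$ be smooth, with $dF$ equivariant and $|dF|=O(r^{a-1})$ for some $a>0$. Then there is a vector $F(p)$ such that $F-F(p)$ is equivariant and is $O(r^a)$. If $F$ itself is equivariant, then $F(p)\in\R e$.
\end{lemma}

\begin{proof}
Integrating $\partial_rF$ shows that $F$ has a limit along each radius, from which it differs by $O(r^a)$. The limit does not depend on the radius, because $\partial_\vartheta F=O(r^a)$. Call it $F(p)$. The map $F\circ\gamma-RF$ is constant, so it equals its limit $F(p)-RF(p)$. Both claims follow, since $R$ fixes only the vectors of $\R e$.
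\end{proof}

\section{The differential of the holonomy map}\label{sec:teich}

\subsection{Background on Teichm\"uller space}
We use the following facts.
\begin{itemize}
\item[(F1)] Every complex structure on $S$ has a unique conformal hyperbolic metric with cone angles $\theta_i$ at the points $p_i$ \cite{Tro}. In a holomorphic coordinate $z$ centered at $p_i$, it is a positive continuous multiple of $|z|^{2\beta_i}|dz|^2$. In particular $r\asymp|z|^{1+\beta_i}$.
\item[(F2)] The projection from the unit ball of Beltrami differentials on $X$ to $\cT(S,\pp)$ is holomorphic. Let $Q$ be the finite-dimensional space of holomorphic quadratic differentials on $S^*$ with at most simple poles at $\pp$. Then $T_{[X]}\cT(S,\pp)=Q^*$, and the differential of the projection at $0$ sends $\mu$ to $q\mapsto\int q\mu$ \cite{Gar}.
\item[(F3)] Near a non-elementary representation $\rho$, the $\SO_0(2,1)$-character variety of $\pi_1(S^*)$ is a manifold with tangent space $H^1_{\mathrm{Ad}\rho}(\pi_1(S^*),\so(2,1))$. The velocity of a path of representations is the class of $\alpha\mapsto\dot\rho(\alpha)\rho(\alpha)^{-1}$ \cite{Gol}.
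\end{itemize}

Beltrami differentials are the operators on $TS^*$ which anticommute with $J$, and multiplication by $i$ is $\mu\mapsto J\mu$. Thus $\Psi(b)=[b_0]$ and $\cJ\Psi(b)=[Jb_0]$, where $b_0=b-\frac12(\tr b)\Id$.

We put $\Lambda(v)=v\boxtimes\cdot\,$, where $\R^{2,1}$ is oriented so that $Jw=w\boxtimes x$ for $w\in T_x\Hyp^2$. (The opposite orientation replaces $\Lambda$ by $-\Lambda$, and so puts a sign in Theorem \ref{thm:B}.) Then
\begin{equation}\label{eq:Lambda}
\Lambda(w)\,x=Jw\quad\text{and}\quad\Lambda(w)(x^\perp)\subset\R x\qquad\text{for } x\in\Hyp^2,\ w\in x^\perp.
\end{equation}

The maximum principle will be used in this form: \emph{a bounded subharmonic function on $S^*$ is constant}. Indeed it extends subharmonically to the compact Riemann surface $S$.

\begin{remark}
The holonomy $\rho$ of a hyperbolic cone metric is non-elementary, so (F3) applies. This is classical if $\pp=\emptyset$. Otherwise the image of $\rho$ contains a nontrivial rotation, so it preserves no null line. If it preserved a non-null line $\R v$, put $u=\langle v,G\rangle$, so that $H(u)=0$. Then $u^2$ would descend to a bounded function on $S^*$ with $\Delta u^2\geq4u^2$. This forces $u=0$, which is absurd.
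\end{remark}

\subsection{Reduction to compact support}
Fix a hyperbolic cone metric $h$, and let $\tilde S$ be the universal cover of $S^*$. Call a Codazzi tensor on $S^*$ \emph{tame} if $|b|=O(r^{a-1})$ at each cone point, for some $a>0$. Bounded tensors are tame. If $b$ is tame and $q\in Q$, then $qb_0=O(|z|^{-2-\beta_i})$ is integrable near $p_i$. So $\Psi(b)\in Q^*$ is still defined. The cut-off in the next proposition also appears in \cite[\S4.2]{BS}.

\begin{prop}\label{prop:cut}
Let $b$ be a tame Codazzi tensor.
\begin{enumerate}
\item If $\delta b=0$, then $b=H(u)$ for a bounded function $u$ on $S^*$, and $\Psi(b)=0$.
\item There is a Codazzi tensor $b'$, compactly supported in $S^*$, with $\delta b'=\delta b$ and $\Psi(b')=\Psi(b)$.
\end{enumerate}
Moreover, $\Psi$ maps the compactly supported Codazzi tensors onto $T_{[X]}\cT(S,\pp)$.
\end{prop}

\begin{proof}
(1) Write $b=H(u)$ by \eqref{eq:ker}, and put $Y=\grad u$. Near a cone point the primitive $Y-uG$ is equivariant, so it tends to a multiple of $e$ by Lemma \ref{lem:limit}. As $G\to e$, the function $u$ is bounded and $|Y|_h\to0$. Writing $Y=y(z)\partial_z$, we get $y\to0$, because $\beta_i<0$.

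Now $b_0$ is the antilinear part of $\nabla Y$, that is, $b_0=\bar\partial Y$. Let $q=f\,dz^2\in Q$. By Stokes' theorem, $\int qb_0$ is a constant times the limit as $\varepsilon\to0$ of $\sum_i\oint_{|z|=\varepsilon}fy\,dz$. This limit is zero, since $f=O(1/|z|)$.

(2) Let $d\sigma=b$. By Lemma \ref{lem:limit}, the function $u_i=\langle\sigma-\sigma(p_i),G\rangle$ descends to a punctured disc around $p_i$, and $b=H(u_i)$ there. Take cut-off functions $\chi_i$ supported in these discs and equal to $1$ near $p_i$. Then $b'=b-\sum H(\chi_iu_i)$ has compact support and $\delta b'=\delta b$. By (1), $\Psi(b')=\Psi(b)$.

For the last claim, recall Hopf's observation that $b_q=h^{-1}\Re q$ is a traceless Codazzi tensor when $q$ is holomorphic. If $q=f\,dz^2\in Q$ and $h=e^{2\eta}|dz|^2$, its Beltrami coefficient is $e^{-2\eta}\bar f$. Hence $|b_q|=O(|z|^{-1-2\beta_i})$, and $b_q$ is tame with $a=-\beta_i/(1+\beta_i)$. For $q\ne0$, the value of $\Psi(b_q)$ on $q$ is $\int e^{-2\eta}|f|^2\neq0$. So the real-linear map $q\mapsto\Psi(b_q)$ from $Q$ to $Q^*$ is injective, hence onto. We conclude by (2).
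\end{proof}

\subsection{An almost hyperbolic deformation}
Let $V$ be a finite-dimensional space of compactly supported Codazzi tensors, with any norm. For small $b\in V$ put
\[
A=\Id+Jb,\qquad h_b=h(A\,\cdot,A\,\cdot).
\]
This metric equals $h$ near $\pp$. By (F1) there is a hyperbolic cone metric $g_b=e^{2\psi}h_b$. The function $\psi$, which depends on $b$, is bounded because the two metrics have the same cone angles.

\begin{lemma}\label{lem:schwarz}
As $b\to0$ in $V$, both $\psi$ and $d\psi$ are $O(\|b\|^2)$, uniformly on compact subsets of $S^*$.
\end{lemma}

\begin{proof}
Since $J$ is parallel, $d^\nabla A=0$. So the connection $A^{-1}\nabla A$, which preserves $h_b$, is torsion-free, and it is the Levi-Civita connection of $h_b$. Its curvature tensor is conjugate to that of $h$, so $h_b$ has curvature $-1/\det A$. Also $\det A=1+\det b$, as $\tr(Jb)=0$. Therefore
\begin{equation}\label{eq:liouville}
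\Delta_{h_b}\psi=e^{2\psi}-\frac1{1+\det b}.
\end{equation}
Let $m=\frac12\max|\log(1+\det b)|=O(\|b\|^2)$. The right side of \eqref{eq:liouville} is positive where $\psi>m$. So $\max(\psi,m)$ is bounded and subharmonic on $S^*$, hence constant. The constant is $m$, since otherwise $\psi$ would be constant with positive Laplacian. The same argument applies to $-\psi$, and $|\psi|\leq m$.

Now \eqref{eq:liouville} gives $\Delta_{h_b}\psi=O(\|b\|^2)$. As $h_b\to h$ smoothly, the interior gradient estimate for the Poisson equation gives the bound on $d\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:cut}, it suffices to check the square on each space $V$ as above which $\Psi$ maps onto $T_{[X]}\cT(S,\pp)$.

Let $\kappa(b)\in\cT(S,\pp)$ be the class of $h_b$. The complex-linear part of $A$ is $1+\frac i2\tr b$, and its antilinear part is $ib_0$. So $h_b$ has Beltrami coefficient $ib_0/(1+\frac i2\tr b)$. By (F2), $\kappa$ is smooth near $0$ and
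\begin{equation}\label{eq:kappa}
d\kappa_0=\cJ\circ\Psi .
\end{equation}

We now compute the holonomy $\rho_b$ of $g_b$. Let $G_b$ be its developing map and $\nabla^b$ its Levi-Civita connection. The operator $B=e^\psi A$ is an orientation-preserving isometry from $(T\tilde S,g_b)$ to $(T\tilde S,h)$. So we can define $P:\tilde S\to\SO_0(2,1)$ by
\begin{equation}\label{eq:P}
PG=G_b,\qquad P(BY)=dG_b(Y).
\end{equation}
It satisfies $P(\alpha x)=\rho_b(\alpha)P(x)\rho(\alpha)^{-1}$. Put $\omega=P^{-1}dP$. Differentiating \eqref{eq:P}, and using \eqref{eq:gauss} for both $h$ and $g_b$, we find
\[
\omega(Z)\,G=BZ-Z,\qquad \big(\omega(Z)BY\big)^\top=B\nabla^b_ZY-\nabla_Z(BY),
\]
where $\top$ is the projection to $G^\perp$. By Lemma \ref{lem:schwarz}, the first expression is $JbZ+O(\|b\|^2)$. The second is $O(\|b\|^2)$, because $\nabla^b$ and $B^{-1}\nabla B$ both differ from $A^{-1}\nabla A$ by terms linear in $d\psi$. These two expressions determine the skew-symmetric operator $\omega(Z)$. Comparing with \eqref{eq:Lambda}, we get
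\[
P^{-1}dP=\Lambda(d\sigma)+O(\|b\|^2)
\]
on compact subsets of $\tilde S$, where $d\sigma=b$.

Normalize $G_b$ and $\sigma$ so that $P(x_0)=1$ and $\sigma(x_0)=0$ at a base point $x_0$. Then $\sigma(\alpha x_0)=c_\alpha$, which is linear in $b$. Integration along a fixed path from $x_0$ to $\alpha x_0$ gives
\[
\rho_b(\alpha)\rho(\alpha)^{-1}=P(\alpha x_0)=1+\Lambda(c_\alpha)+O(\|b\|^2).
\]
Apply this to finitely many generators $\alpha$. It shows that $\Hol\circ\kappa$ is differentiable at $0$, with differential $\Lambda\circ\delta$. By \eqref{eq:kappa}, $\kappa$ is a submersion at $0$. Composing with a local section of $\kappa$ through $0$, we see that $\Hol$ is differentiable at $[X]$. The chain rule now gives $d\Hol\circ\cJ\circ\Psi=\Lambda\circ\delta$ on $V$.
\end{proof}

\section{Convex surfaces in space-times with particles}\label{sec:lor}

Let $\R^2_\theta$ be the Euclidean cone of angle $\theta$, with metric $g$, and let $\varrho$ be the distance to its tip $0$. A \emph{particle} is a line along which the space-time is locally isometric to $(\R^2_\theta\times\R,\ g-dx_3^2)$ along its axis. A space-like surface is smooth and space-like away from the particles. Near a particle it is the graph of a continuous function $f$ over a disc of $\R^2_\theta$, and it is \emph{orthogonal} to the particle if $f-f(0)=O(\varrho^2)$.

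Cauchy surfaces are parametrized by embeddings of $S$ isotopic to $S\times\{0\}$, with the points $p_i$ moving along the particles. Two such parametrizations of one surface differ by a homeomorphism of $(S,\pp)$ which is homotopic, hence isotopic, to the identity. As in \cite{BS}, the definition of $\cS_+$ relies on the theorem of Choquet-Bruhat and Geroch with particles; see \cite[Theorem 2.2]{Br1}, and \cite{BBS} for the Anti-de Sitter case.
\begin{itemize}
\item[(F4)] A globally hyperbolic flat space-time with particles has a maximal extension among those in which its Cauchy surfaces remain Cauchy surfaces. This extension is unique up to isomorphism.
\end{itemize}

\subsection{From Codazzi tensors to space-times and back}
Both directions of Theorem \ref{thm:C} use the same criterion for recognizing a cone point. We keep the notation of Lemma \ref{lem:limit}.

\begin{lemma}\label{lem:cone}
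Let $F:\tilde U\to\R^2$ be an equivariant local diffeomorphism with $dF$ bounded and $\langle\partial_rF,n\rangle>0$. Then $F=O(r)$ and $\langle F,n\rangle>0$, and $F$ is the development of a continuous map $\bar F:U\to\R^2_\theta$ with $\bar F^{-1}(0)=\{p\}$. If $D$ is an open disc centered at $0$ and disjoint from $\bar F(\partial U)$, then $\bar F:\bar F^{-1}(D)\to D$ is a homeomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit}, $F(p)\in\R^2\cap\R e=\{0\}$ and $F=O(r)$. Integration along radii gives $\langle F,n\rangle>0$. So $F$ has a unique argument $\Theta$ with $|\Theta-\vartheta|<\pi/2$, and by uniqueness $\Theta\circ\gamma=\Theta+\theta$. Define $\bar F$ in polar coordinates by $(|F|,\Theta\bmod\theta)$.

Over $D^*=D\setminus\{0\}$, the map $\bar F$ is a proper local homeomorphism, hence a covering. Each component of $\bar F^{-1}(D^*)$ maps onto $D^*$, so it accumulates at $p$. Since $\bar F^{-1}(D^*)$ contains a punctured disc around $p$, there is only one component. A small loop around $p$ maps to a generator of $\pi_1(D^*)$, because $\Theta\circ\gamma=\Theta+\theta$. So the covering has one sheet. Thus $\bar F^{-1}(D)\to D$ is a proper continuous bijection, hence a homeomorphism.
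\end{proof}

\begin{prop}\label{prop:slab}
Let $(h,b)\in\mathbb E$. Let $v$ be a smooth function on $S^*$ with $\sup v<0$ and $H(v)$ bounded. Suppose that $b_t=b+tH(v)$ is uniformly positive for each $t$ in an open interval $L$. Then $S\times L$ carries a flat structure with particles along $\pp\times L$, in which each $S\times\{t\}$ is a uniformly convex Cauchy surface with data $(h,b_t)$. Near a particle, the future unit normal $N$ of these surfaces satisfies
\begin{equation}\label{eq:out}
d\varrho(N)>0,\qquad N\to e\ \text{ as }\ \varrho\to0.
\end{equation}
\end{prop}

\begin{proof}
Let $d\sigma=b$ and $\xi=\grad v-vG$. Define
\[
\Phi:\tilde S\times L\to\R^{2,1},\qquad\Phi(x,t)=\sigma(x)+t\,\xi(x).
\]
By \eqref{eq:H}, the differential of $\Phi$ along $\tilde S$ is $b_t$, an isomorphism onto $G^\perp$. Also $\langle\partial_t\Phi,G\rangle=v<0$. So $\Phi$ is a local diffeomorphism, equivariant under the affine action \eqref{eq:cocycle}. It defines a flat structure on $S^*\times L$. The levels of $t$ are space-like, with normal $G$ and data $(h,b_t)$, and $t$ increases towards the future.

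Consider a cone point $p$. By Lemma \ref{lem:limit}, after a translation $\sigma$ is equivariant on $\tilde U$ and $\sigma(p)=0$. By the same lemma $\xi(p)=\ell e$, where $\ell=-\lim v>0$. Let $F_t$ be the projection of $\Phi(\cdot,t)$ to $\R^2$. It is equivariant and has bounded differential. It is a local diffeomorphism because the levels are space-like. Since $n=(\cosh r)\,\partial_r-(\sinh r)\,G$,
\[
\langle\partial_rF_t,n\rangle=(\cosh r)\,h(b_t\partial_r,\partial_r)>0.
\]
So Lemma \ref{lem:cone} applies, and $\Phi$ descends to a continuous map $\bar\Phi:U\times L\to\R^2_\theta\times\R$.

For $t$ near a given $t_0$, one disc $D$ serves for all the maps $\bar F_t$. Then $\bar\Phi$ maps $\bar F_t^{-1}(D)\times\{t\}$ bijectively onto the graph of a function $f_t$ on $D$. These graphs are disjoint: we have $f_t(0)=\ell t$ at the tip, and $\partial_tf_t=v/\langle e,G\rangle>0$ elsewhere. Hence $\bar\Phi$ is injective near $(p,t_0)$. By invariance of domain it is a chart, which exhibits $\{p\}\times L$ as a particle of angle $\theta$. In this chart, \eqref{eq:out} holds because $G\to e$ and $\langle G,F_t\rangle=(\sinh r)\langle n,F_t\rangle>0$.

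Finally, the levels of the time function $t$ are compact, and by \eqref{eq:out} they are uniformly space-like up to the particles. So a causal curve which stays between two levels has finite length for an auxiliary Riemannian cone metric, and has endpoints. Thus every level is a Cauchy surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The change of variables is injective. Its image contains $\mathbb E$, by Proposition \ref{prop:slab} with $v=-1$.

Conversely, let $(I,s)\in\mathbb D$. By Theorem \ref{thm:A}, it remains to show that $h$ has the right cone points. Near a particle, write the surface as the graph of $f$ over a Euclidean cone disc $U$. Let $F:\tilde U\to\R^2$ be the developed gradient of $f$. The usual formulae for a graph are
\[
G=\frac{F+e}{\sqrt{1-|F|^2}},\qquad I=g-df^2\leq g,\qquad D^2f=\sqrt{1-|F|^2}\;I(s\,\cdot,\cdot).
\]
So $D^2f$, which represents $dF$, is bounded and positive definite, and Lemma \ref{lem:cone} applies to $F$. The first formula says that $F$ is the developing map $G$ of $h$, read in the Klein model centered at $e$. Therefore $\bar F$ identifies a neighborhood of $p$, with the metric $h$, with a neighborhood of the tip of the hyperbolic cone of angle $\theta$. Orthogonality follows from $F=O(r)$.
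\end{proof}

\subsection{Two surfaces in one space-time}
Let $\Sigma$ be a uniformly convex Cauchy surface with data $(h,b)$ in a MGHF space-time $M$ with particles. Proposition \ref{prop:slab} with $v=-1$ gives the space-time
\[
W=S\times(-\varepsilon,\infty),\qquad -dt^2+h\big((b+t\,\Id)\,\cdot,(b+t\,\Id)\,\cdot\big).
\]
The pair $(h,b)$ determines $G$ and $\sigma$ up to an isometry of $\R^{2,1}$. Hence a neighborhood of $S\times\{0\}$ in $W$ is isometric to a neighborhood of $\Sigma$ in $M$. This holds at the particles too, since an isometry commuting with $R$ preserves its axis and so acts on the model. By (F4), $M$ is the maximal extension of $W$. We write $M=M(h,b)$, and note that
\begin{equation}\label{eq:flow}
M(h,b)=M(h,b+T\,\Id)\qquad\text{for }T\geq0.
\end{equation}

Let $\tau$ be the function $t$ on $W\subset M$, and let $N=-\grad\tau$ be the normal to its levels. We have $\nabla_NN=0$, and the levels have positive shape operator. So on the regular part of $W$,
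\begin{equation}\label{eq:concave}
-\Hess\tau\ \text{ is a positive semidefinite form with kernel }\R N.
\end{equation}
Along the particles $\tau$ is proper time, since $\ell=1$ in the charts above.

\begin{lemma}\label{lem:future}
The future $I^+(\Sigma)$ of $\Sigma$ in $M$ is $S\times(0,\infty)\subset W$.
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, straighten a time-like curve in finitely many convex charts. This joins $\Sigma$ to any point of $I^+(\Sigma)$ by a future time-like broken geodesic, each of whose open segments either lies in a particle or avoids the particles. Suppose this path leaves $W$. Its part before the first exit is future inextensible in $W$, so $\tau\to\infty$ along it. But $\tau$ is concave on each segment, and a concave function on a bounded interval is bounded above.
\end{proof}

\begin{prop}\label{prop:isotopy}
Let $\Sigma_0$ and $\Sigma_1$ be uniformly convex Cauchy surfaces in $M$. After reparametrizing $\Sigma_1$ by an isotopy of $(S,\pp)$, they have the same Gauss map $\tilde S\to\Hyp^2$.
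\end{prop}

\begin{proof}
Let $\tau_j$ and $N_j$ be associated with $\Sigma_j$ as above. They are defined on all of $I^+(\Sigma_j)$, by Lemma \ref{lem:future}. Identify $I^+(\Sigma_0)$ with $S\times(0,\infty)$. For large $T_0$, the set $\Omega=S\times[T_0,\infty)$ misses the compact surface $\Sigma_1$. It then lies in $I^+(\Sigma_1)$, because its vertical rays are future inextensible. Choose $T$ larger than both $\tau_0$ and $\tau_1$ on $S\times\{T_0\}$. On $\Omega$ put
\[
\tau_\lambda=(1-\lambda)\tau_0+\lambda\tau_1,\qquad N_\lambda=(1-\lambda)N_0+\lambda N_1\qquad(0\leq\lambda\leq1).
\]
We have $\partial_t\tau_0=1$ and $\partial_t\tau_1=-\langle N_0,N_1\rangle\geq1$. So $\{\tau_\lambda=T\}$ is a graph over $S$. Its height is continuous on $[0,1]\times S$ and smooth on $[0,1]\times S^*$. For $\lambda=j\in\{0,1\}$, this closed surface is the whole connected level $\{\tau_j=T\}$ of $I^+(\Sigma_j)$. So it has the same Gauss map as $\Sigma_j$, up to reparametrization by an isotopy.

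The normal $N_\lambda$ is time-like, so the graphs are space-like. By \eqref{eq:concave}, $-\Hess\tau_\lambda$ is positive definite on every space-like plane, so the graphs have positive shape operator. Their Gauss maps $G_\lambda:\tilde S\to\Hyp^2$ are therefore local diffeomorphisms, all equivariant under the linear holonomy of $M$. The time-dependent vector field
\[
Y_\lambda=-(dG_\lambda)^{-1}\partial_\lambda G_\lambda
\]
descends to $S^*$, and $G_\lambda(x(\lambda))$ is constant along any lifted trajectory $x(\lambda)$.

A maximal trajectory not defined on all of $[0,1]$ would leave every compact subset of $S^*$, and so tend to a puncture. The corresponding points of the graphs would tend to a point of a particle. Both $N_0$ and $N_1$ satisfy \eqref{eq:out} there, hence so does $N_\lambda$. In a developed chart at that point, $G_\lambda(x(\lambda))$ would then tend to $e$ without being equal to $e$. This is impossible for a constant.

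So $Y_\lambda$ generates an isotopy $\phi_\lambda$ of $S^*$. It extends to $S$ by fixing $\pp$, and its lift satisfies $G_1\circ\tilde\phi_1=G_0$.
\end{proof}

\subsection{The parametrization by $T\cT(S,\pp)$}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:C}, the points of $\cS_+$ are the space-times $M(h,b)$ with $(h,b)\in\mathbb E$. Pulling back $(h,b)$ by an isotopy changes neither $M(h,b)$ nor $([X],\Psi(b))$.

Suppose $M(h,b)=M(h',b')$. By Proposition \ref{prop:isotopy}, we may assume that the two surfaces have the same Gauss map, so that $h=h'$. Then $\delta b=\delta b'$ by Theorem \ref{thm:A}, and $\Psi(b)=\Psi(b')$ by Proposition \ref{prop:cut}(1).

Conversely, suppose that the two pairs give the same point of $T\cT(S,\pp)$. By (F1) the metrics are isotopic, and we may assume $h=h'$. Theorem \ref{thm:B} gives $\delta b=\delta b'$. So $b'-b=H(u)$ with $u$ bounded, by Proposition \ref{prop:cut}(1). Take $T>\sup|u|$ and $v=u-T$. Then
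\[
b+tH(v)=(1-t)\,b+t\,(b'+T\,\Id)
\]
is uniformly positive for $t$ in an open interval containing $[0,1]$. Proposition \ref{prop:slab} and \eqref{eq:flow} give $M(h,b)=M(h,b'+T\,\Id)=M(h,b')$.

It remains to prove surjectivity. By (F1) and Proposition \ref{prop:cut}, every point of $T\cT(S,\pp)$ comes from a hyperbolic cone metric $h$ and a compactly supported Codazzi tensor $b$. Adding a large multiple of $\Id$ makes $b$ uniformly positive and does not change $\Psi(b)$.
\end{proof}

\end{document}
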